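# Global well-posedness and stability in the energy space for a three-dimensional Navier–Stokes–Cahn–Hilliard system with chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wu proved global strong well-posedness for this system when the singular potential is analytic and the data are smooth, $H^2$-small perturbations of a local energy minimizer. We prove global regularity and uniqueness under one explicit inequality involving the energy excess and the critical $H^{1/2}$ norm of the velocity. The phase field and the chemical density need only have finite energy. No analyticity, separation from the pure phases, or closeness to an equilibrium is assumed. We also prove stability of minimizers in the energy topology. Finally, we construct a smooth potential with a Lyapunov unstable global minimizer.

## 1. Introduction

### 1.1 Setting

In a bounded $C^4$ domain $\Omega\subset\mathbb R^3$ we consider

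$$
\begin{aligned}
&\partial_tv+v\cdot\nabla v-\operatorname{div}(2\nu(\varphi)Dv)+\nabla p=(\mu+\chi\sigma)\nabla\varphi,\qquad \operatorname{div}v=0,\\
&\partial_t\varphi+v\cdot\nabla\varphi=\Delta\mu-\alpha(\bar\varphi-c_0),\\
&\mu=-\Delta\varphi+\Psi'(\varphi)-\chi\sigma+\beta\mathcal N(\varphi-\bar\varphi),\\
&\partial_t\sigma+v\cdot\nabla\sigma=\Delta(\sigma-\chi\varphi),
\end{aligned}\tag{1.1}
$$

with $v=0$ and $\partial_{\mathbf n}\varphi=\partial_{\mathbf n}\mu=\partial_{\mathbf n}\sigma=0$ on $\partial\Omega$. A bar denotes the spatial mean, and $\mathcal N$ is the inverse of the Neumann operator $-\Delta$ on functions of mean zero. Our standing assumptions are those of [HW1], **without analyticity**:

- $\alpha\ge0$, $\beta,\chi\in\mathbb R$ and $|c_0|<1$.
- $\nu\in C^2([-1,1])$ and $\nu_*:=\min\nu>0$. We put $L=\max|\nu'|$.
- $\Psi(s)=F(s)-\theta_0s^2/2$, where $F\in C([-1,1])\cap C^3((-1,1))$, $F''\ge\theta$ and $0<\theta<\theta_0$. Moreover $F'(s)\to\pm\infty$ as $s\to\pm1$, and $F''$ is nondecreasing near $1$ and nonincreasing near $-1$.

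We write $\|\cdot\|$ and $\|\cdot\|_p$ for the $L^2$ and $L^p$ norms. The solenoidal subspaces of $L^2$ and $H^1_0$ are $H$ and $V$, and $A$ is the Stokes operator. For $z=(\varphi,\sigma)\in Y:=H^1\times L^2$ with $|\varphi|\le1$, the free energy is

$$
\mathcal F(z)=\int_\Omega\Big(\tfrac12|\nabla\varphi|^2+\Psi(\varphi)+\tfrac12\sigma^2-\chi\sigma\varphi+\tfrac\beta2|\nabla\mathcal N(\varphi-\bar\varphi)|^2\Big).
$$

Fix $m\in\mathbb R$ and $\varrho\in(|c_0|,1)$. Put $e(z)=|\bar\varphi-c_0|$ and

$$
\mathcal X=\{z\in Y:|\varphi|\le1,\ |\bar\varphi|\le\varrho,\ \bar\sigma=m\},\qquad \mathcal Z=\{z\in\mathcal X:\bar\varphi=c_0\}.
$$

If $\alpha=0$, then $c_0$ does not occur in (1.1). In that case we let $c_0$ denote the conserved mean and put $\mathcal X=\mathcal Z$. *Minimizer* always means minimizer of $\mathcal F$ on $\mathcal Z$, with the topology of $Y$. A constant is *structural* if it depends only on $\Omega,\alpha,\beta,\chi,\theta_0,m,\varrho$ and $\max|F|$. In particular, it does not depend on $\nu$.

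**Weak solutions.** By [HW2, Proposition 2.1], for each $(v_0,z_0)\in H\times\mathcal X$ the variational form of (1.1) has a solution on $[0,\infty)$, weakly continuous in $H\times Y$, with $|\varphi|<1$ a.e. and

$$
\begin{gathered}
(v,z)\in L^\infty(H\times Y),\quad v\in L^2(V),\quad \varphi\in L^4_{\rm loc}(H^2_N),\quad \mu,\sigma\in L^2_{\rm loc}(H^1),\\
\partial_tv\in L^{4/3}_{\rm loc}(V'),\quad \partial_t\varphi\in L^2((H^1)'),\quad \partial_t\sigma\in L^{4/3}_{\rm loc}((H^1)').
\end{gathered}
$$

Here $H^2_N$ includes the Neumann condition. With $\mathcal D^2=\|\nabla\mu\|^2+\|\nabla(\sigma-\chi\varphi)\|^2$, this solution satisfies

$$
\Big[\tfrac12\|v\|^2+\mathcal F(z)\Big]_s^t+\int_s^t\Big(\int_\Omega2\nu(\varphi)|Dv|^2+\mathcal D^2+\alpha(\bar\varphi-c_0)\int_\Omega\mu\Big)\le0\tag{1.2}
$$

for all $t\ge s$ and all $s$ in a set of full measure containing $0$. We call such $s$ *good times*. A *weak solution* is any solution with these properties.

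A weak solution is *strong on* $[\tau,\infty)$ if, on that interval,

$$
\begin{gathered}
v,\sigma\in L^\infty(H^1)\cap L^2_{\rm uloc}(H^2)\cap H^1_{\rm uloc}(L^2),\\
\varphi\in L^\infty(W^{2,6})\cap H^1_{\rm uloc}(H^1),\qquad \mu\in L^\infty(H^1)\cap L^2_{\rm uloc}(H^3).
\end{gathered}\tag{1.3}
$$

Then (1.1) holds a.e., with $p\in L^2_{\rm uloc}(H^1)$. The solution is *strong on* $(0,\infty)$ if this holds for every $\tau>0$.

### 1.2 Previous results

The main theorem of He and Wu [HW1, Theorem 2.1] assumes that $\Psi$ is analytic and that $(v_0,\varphi_0,\sigma_0)\in H^1\times H^3\times H^1$ is close in $L^2\times H^2\times L^2$ to $(0,z_*)$, where $z_*$ is a local minimizer. In particular, $\varphi_0$ is separated from $\pm1$. The conclusion is global strong well-posedness, strict separation and Lyapunov stability. In the proof, the smallness thresholds depend on a bound $M_0$ for the $H^1\times H^3\times H^1$ norm. The sequel [HW2] shows that every weak solution becomes strong after a large time, and converges if $\Psi$ is analytic.

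For Model H, stability near local minimizers goes back to Abels [Ab]; see [ZWH] for regular potentials. Global existence for smooth data with large viscosity or almost minimal energy goes back to Lin and Liu [LL], for liquid crystals.

The latest extensions I know treat other models: nonlinear diffusion [CGGS], unmatched densities with variable mobility [GLW], and Darcy–Forchheimer flow [GOW]. Their results near minimizers continue a local strong solution by means of the Łojasiewicz–Simon inequality, so they also rely on regular data and analyticity.

### 1.3 New results

**Theorem 1 (global well-posedness).** *There are structural constants $K,\varepsilon_*>0$ with the following property. For $v_0\in D(A^{1/4})$ and $z_0\in\mathcal X$, put*

$$
E_0=\tfrac12\|v_0\|^2+\mathcal F(z_0)-\min_{\mathcal Z}\mathcal F+Ke(z_0),\qquad
\omega=\frac{L^4(1+E_0)}{\nu_*^3},\qquad N=\Big(1+\frac{\omega+\omega^4}{\nu_*}\Big)^{1/2}.
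$$

*Then $E_0\ge0$. If*

$$
N\Big(\frac{\|A^{1/4}v_0\|^2}{\nu_*^2}+\frac{E_0}{\nu_*^3}\Big)\le\varepsilon_*,\tag{1.4}
$$

*then there is exactly one weak solution, and it is strong on $(0,\infty)$. If $\nu$ is constant, then $N=1$ and $\varepsilon_*$ depends only on $\Omega$ and $\chi$.*

For fixed $\nu$, this covers all data of almost minimal energy with small critical velocity. It also covers **arbitrarily large data** when the viscosity is large. Indeed, fix any $(v_0,z_0)\in D(A^{1/4})\times\mathcal X$ and any viscosity law $\nu_1$, and let $\nu=\Lambda\nu_1$. Then $N=O(\Lambda^{3/2})$, so the left side of (1.4) is $O(\Lambda^{-1/2})$ as $\Lambda\to\infty$.

**Theorem 2 (stability in the energy space).** *Let $\mathcal M\subset\mathcal Z$ be a nonempty compact set of local minimizers with common energy $\mathcal F_*$. Assume one of the following:*

- **(I)** *$\mathcal F>\mathcal F_*$ on $\mathcal U\setminus\mathcal M$, for some neighbourhood $\mathcal U$ of $\mathcal M$ in $\mathcal Z$;*
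- **(A)** *$\Psi$ is analytic on $(-1,1)$.*

*There are $\delta,\eta_*>0$ such that, for all $\epsilon,\tau>0$, there is $\eta>0$ for which every weak solution with $z_0\in\mathcal X$ and $\|v_0\|+\operatorname{dist}_Y(z_0,\mathcal M)\le\eta$ has these properties.*

*(a) $\|v(t)\|+\operatorname{dist}_Y(z(t),\mathcal M)\le\epsilon$ for all $t\ge0$.*

*(b) It is strong on $[\tau,\infty)$. There, $\|\varphi(t)\|_\infty\le1-\delta$ and $\operatorname{dist}_{H^2\times L^2}(z(t),\mathcal M)\le\epsilon$.*

*(c) If also $\|A^{1/4}v_0\|\le\eta_*$, it is the only weak solution and is strong on $(0,\infty)$.*

*(d) In case (A), there is a local minimizer $z_\infty$ such that*

$$
\|z(t)-z_\infty\|_Y\le C(1+t)^{-\frac{\kappa}{1-2\kappa}},\qquad \|v(t)\|\le C(1+t)^{-\frac1{2-4\kappa}},
$$

*where $C$ and $\kappa\in(0,\frac12)$ do not depend on the solution.*

*Conversely, under (A), property (a) fails for $\mathcal M=\{z_*\}$ whenever $z_*$ is an equilibrium that is not a local minimizer.*

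Condition (I) holds for every strict local minimizer and for the set of all global minimizers. No threshold depends on higher norms of the data, and $\varphi_0$ may equal $\pm1$ on open sets.

Theorem 2 contains [HW1, Theorem 2.1], with our convention when $\alpha=0$. For the data considered there, $\|A^{1/4}v_0\|^2\le M_0\|v_0\|$ is small. The local theory of [HW1] gives separation and an $H^3$ bound on an interval $[0,\tau]$ determined by $M_0$ and $z_*$. On that interval, (a) and interpolation give $H^2$-closeness, and (b) covers later times.

The alternative "(I) or (A)" cannot be dropped.

**Theorem 3 (an unstable global minimizer).** *Let $\Omega$ be the unit ball and $\chi=c_0=m=0$. There are $\beta>0$, a potential $\Psi\in C^\infty((-1,1))$ satisfying the standing assumptions, a global minimizer $(u_*,0)$, a number $\epsilon>0$, and mean-zero functions $u_k\in H^2_N$ converging to $u_*$ in $C^\infty(\overline\Omega)$, such that every weak solution starting from $(0,u_k,0)$ satisfies $\sup_t\|\varphi(t)-u_*\|>\epsilon$.*

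Thus [HW1, Theorem 2.1] becomes false if "analytic" is replaced by "smooth". We do not treat unmatched densities or variable mobility, and Theorem 1 does not assert instantaneous strict separation.

**Method and credit.** We fix a weak solution and treat its viscosity and capillary force as given. As in [Ab], the force is controlled by the dissipation. We then run a Fujita–Kato argument [FK] with rough viscosity. It rests on an $L^3$ pressure estimate, a two-dimensional analogue of which appears in [GGGP].

The uniqueness proof adapts the dual-norm method of [GMT], with differences of $\sigma$ measured in $H^{-3/2}$. The Łojasiewicz–Simon inequality was applied to solutions satisfying only an energy inequality in [GP]. The converse in Theorem 2 follows the reasoning of [AK, LW], and Theorem 3 is inspired by a finite-dimensional example in [AK].

## 2. Energy estimates

Constants in this section are structural. Call $z\in\mathcal X$ *regular* if $\varphi\in H^2_N$, $|\varphi|<1$ a.e., and $\mu,\sigma\in H^1$. Weak solutions are regular at almost every time. Put $q=\sigma-\chi\varphi$ and $\xi=\mu+\chi q$. Then

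$$
\mathcal F(z)=\mathcal G(\varphi)+\tfrac12\|q\|^2,\qquad \mathcal G(\varphi):=\mathcal F(\varphi,\chi\varphi),
$$

and

$$
-\Delta\varphi+F'(\varphi)=\xi+r,\qquad r:=(\theta_0+\chi^2)\varphi-\beta\mathcal N(\varphi-\bar\varphi),\qquad\|r\|_\infty\le C.\tag{2.1}
$$

The next lemma combines standard estimates; see [Ab, GGW].

**Lemma 2.1.** *For regular $z$,*

$$
|\bar\mu|+\|F'(\varphi)\|_6+\|\varphi\|_{W^{2,6}}\le C(1+\mathcal D),\tag{2.2}
$$

$$
\|\nabla\varphi\|_6^4\le C(1+\|\nabla\varphi\|)^{1/2}(1+\mathcal D)^{3/2}.\tag{2.3}
$$

*Proof.* Convexity, applied at the points $\bar\varphi\pm(1-\varrho)$, gives

$$(1-\varrho)|F'(s)|\le F'(s)(s-\bar\varphi)+2\max|F|.$$

Testing (2.1) with $\varphi-\bar\varphi$ therefore bounds $\|F'(\varphi)\|_1$ by $C(1+\mathcal D)$. The same bound follows for $|\bar\xi|$ and $|\bar\mu|$.

Testing with $|F'(\varphi)|^{p-2}F'(\varphi)$, after truncating $\varphi$, gives

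$$\|F'(\varphi)\|_p\le\|\xi+r\|_p\qquad(2\le p\le\infty).\tag{2.4}$$

With $p=6$, elliptic regularity yields (2.2). Testing with $-\Delta\varphi$ and using $(F'(\varphi),-\Delta\varphi)\ge0$ gives $\|\varphi\|_{H^2}^2\le C(1+\mathcal D\|\nabla\varphi\|)$. Now (2.3) follows from

$$\|\nabla\varphi\|_6^4\le C\|\varphi\|_\infty^2\|\varphi\|_{W^{2,3}}^2\le C\|\varphi\|_{H^2}\|\varphi\|_{W^{2,6}}.\qquad\square$$

We next correct the mass of a state that may touch $\pm1$.

**Lemma 2.2.** *For each $z\in\mathcal X$ there is $\tilde z\in\mathcal Z$ with*

$$\mathcal F(\tilde z)\le\mathcal F(z)+Ce(z),\qquad\|\tilde z-z\|_Y\le C(1+\|\nabla\varphi\|)e(z).$$

*Proof.* If $e=0$, take $\tilde z=z$. Otherwise let $s=\operatorname{sign}(c_0-\bar\varphi)$ and $\lambda=e/|s-\bar\varphi|\le\min(1,Ce)$. Set

$$\tilde\varphi=(1-\lambda)\varphi+\lambda s,\qquad \tilde\sigma=\chi\tilde\varphi+q+\chi(\bar\varphi-c_0).$$

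The gradient energy does not increase. By convexity, $\int F$ increases by at most $C\lambda$. The other terms of $\mathcal G$ change by $O(\lambda)$. Finally, $q$ is shifted by a constant of size $O(e)$ and $|\bar q|\le C$, so $\|q\|^2$ changes by $O(e)$. $\square$

Along a weak solution, $z(t)\in\mathcal X$ and $e'=-\alpha e$. By (2.2), the last integrand in (1.2) is at most $\frac12\mathcal D^2+C\alpha e$ in absolute value. Hence, for a large structural $K$, the quantity $\mathcal E=\frac12\|v\|^2+\mathcal F(z)+Ke$ satisfies

$$
\mathcal E(t)+\int_s^t\big(\nu_*\|\nabla v\|^2+\tfrac12\mathcal D^2+\alpha e\big)\le\mathcal E(s)\qquad(s\text{ good},\ t\ge s),\tag{2.5}
$$

$$
\mathcal E\ge\tfrac12\|v\|^2+\mathcal F(\tilde z)+e.\tag{2.6}
$$

This fixes $K$. Since $\mathcal F(z)\ge c\|z\|_Y^2-C$, we obtain $E_0\ge0$ and

$$
\|v(t)\|^2+\|z(t)\|_Y^2\le C(1+E_0),\qquad \int_0^\infty\big(\nu_*\|\nabla v\|^2+\tfrac12\mathcal D^2\big)\le E_0.\tag{2.7}
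$$

By (2.3) and Hölder's inequality,

$$
\int_t^{t+\ell}\|\nabla\varphi\|_6^4\le C(1+E_0)(\ell+\ell^{1/4})\qquad(t,\ell\ge0).\tag{2.8}
$$

Modulo gradients, the capillary force equals

$$f:=-\varphi\nabla\xi,\qquad\text{and}\qquad\|f\|^2\le(1+\chi^2)\mathcal D^2.\tag{2.9}$$

**Lemma 2.3.** *Every weak solution satisfies, for a.e. $t$,*

$$
\tfrac12\|v(t)\|^2+\int_0^t\!\!\int_\Omega2\nu(\varphi)|Dv|^2\le\tfrac12\|v_0\|^2+\int_0^t(f,v).
$$

*Proof.* Let $J=\int_\Omega(\frac12|\nabla\varphi|^2+F(\varphi))$. By convexity and (2.1), $J(t+h)-J(t)$ lies between the pairings of $\varphi(t+h)-\varphi(t)$ with $(\xi+r)(t)$ and with $(\xi+r)(t+h)$. Divide by $h$ and let $h\to0$. Since $\xi+r\in L^2_{\rm loc}(H^1)$, we get $J'=\langle\partial_t\varphi,\xi+r\rangle$. Thus, in distributions,

$$
\frac d{dt}\mathcal G(\varphi)=\langle\partial_t\varphi,\xi\rangle=-(f,v)-(\nabla\mu,\nabla\xi)-\alpha(\bar\varphi-c_0)\int_\Omega\xi.
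$$

Next,

$$\partial_tq+v\cdot\nabla q=\Delta q-\chi\Delta\mu+\chi\alpha(\bar\varphi-c_0).$$

Locally in time, $\partial_tq\in L^2((H^1)')+L^1(L^1)$. Mollification in time therefore allows the test function $\max(-k,\min(q,k))$. The transport term vanishes. Letting $k\to\infty$ gives

$$
\frac12\frac d{dt}\|q\|^2=-\|\nabla q\|^2+\chi(\nabla\mu,\nabla q)+\chi\alpha(\bar\varphi-c_0)\int_\Omega q.
$$

So $\mathcal F(z(t))$ agrees a.e. with an absolutely continuous function whose derivative is $-(f,v)-\mathcal D^2-\alpha(\bar\varphi-c_0)\int_\Omega\mu$. By weak continuity and lower semicontinuity, the value of that function at $0$ is at least $\mathcal F(z_0)$. Insert this into (1.2) with $s=0$. $\square$

## 3. Rough viscosity and uniqueness

**Lemma 3.1.** *If $a\in W^{1,6}(\Omega)$, $a\ge\nu_*$ and $w\in D(A)$, then*

$$
-(\operatorname{div}(2aDw),Aw)\ge\nu_*\|Aw\|^2-C_\Omega\|\nabla a\|_6\|\nabla w\|^{1/2}\|Aw\|^{3/2}.
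$$

*Proof.* Write $Aw=-\Delta w+\nabla\pi$ with $\bar\pi=0$. We claim that

$$\|\pi\|_3\le C\|\nabla w\|^{1/2}\|Aw\|^{1/2}.\tag{3.1}$$

For smooth $g$, let $\psi=\mathcal N(g-\bar g)$. We have $(Aw,\nabla\psi)=0$ and $\Delta w_i=\partial_j(\partial_jw_i-\partial_iw_j)$. Hence

$$
(\pi,g)=(\Delta w,\nabla\psi)=\int_{\partial\Omega}\mathbf n_j(\partial_jw_i-\partial_iw_j)\partial_i\psi,
$$

since the interior term vanishes by antisymmetry. The trace map $W^{1,3/2}(\Omega)\to L^2(\partial\Omega)$ gives $\|\nabla\psi\|_{L^2(\partial\Omega)}\le C\|g\|_{3/2}$. Also $\|\nabla w\|_{L^2(\partial\Omega)}\le C\|\nabla w\|^{1/2}\|Aw\|^{1/2}$. Duality proves (3.1).

Finally, $(\nabla(a\pi),Aw)=0$, so

$$
-(\operatorname{div}(2aDw),Aw)=(aAw,Aw)+(\pi\nabla a-2Dw\,\nabla a,Aw).
$$

Apply (3.1) and the same bound for $\|Dw\|_3$. $\square$

**Proposition 3.2.** *Two weak solutions with the same data and with $v_1,v_2\in L^4(0,T;V)$ coincide on $[0,T]$.*

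*Proof.* Let $v,\varphi,\sigma$ denote the differences, so $\bar\varphi=\bar\sigma=0$. The function

$$g=1+\sum_{i=1}^2\big(\|\nabla v_i\|+\|\varphi_i\|_{H^2}+\|\sigma_i\|_3\big)$$

belongs to $L^4(0,T)$. Consequently $\partial_tv\in L^2(V')$ and $\partial_t\sigma\in L^2((H^1)')$, which justifies the tests below. Put $w=A^{-1}v$, $\psi=\mathcal N^{3/2}\sigma$, and

$$
W=\|\nabla w\|^2+\|\mathcal N^{1/2}\varphi\|^2+\|\mathcal N^{3/4}\sigma\|^2,\qquad S=\|v\|^2+\|\nabla\varphi\|^2+\|\mathcal N^{1/4}\sigma\|^2.
$$

Interpolation and elliptic regularity give

$$
\|\nabla w\|_3+\|\varphi\|+\|\nabla\mathcal N\varphi\|_6+\|\mathcal N^{1/2}\sigma\|+\|\psi\|_{H^2}\le CW^{1/4}S^{1/4}.\tag{3.2}
$$

Modulo gradients, the capillary force is $-\operatorname{div}(\nabla\varphi_i\otimes\nabla\varphi_i)-\beta\varphi_i\nabla\mathcal N(\varphi_i-\bar\varphi_i)$. Test the three difference equations with $w$, $\mathcal N\varphi$ and $\psi$, and use the monotonicity of $F'$:

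$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\nabla w\|^2+(2\nu(\varphi_1)Dv,Dw)&=(\mathsf T,\nabla w)-\beta\big(\varphi_1\nabla\mathcal N\varphi+\varphi\nabla\mathcal N(\varphi_2-\bar\varphi_2),w\big),\\
\tfrac12\tfrac d{dt}\|\mathcal N^{1/2}\varphi\|^2+\|\nabla\varphi\|^2&\le C\|\varphi\|^2+\chi(\sigma,\varphi)+(\varphi v_1+\varphi_2v,\nabla\mathcal N\varphi),\\
\tfrac12\tfrac d{dt}\|\mathcal N^{3/4}\sigma\|^2+\|\mathcal N^{1/4}\sigma\|^2&=\chi(\varphi,\mathcal N^{1/2}\sigma)+(\sigma_2v,\nabla\psi)+(\sigma,v_1\cdot\nabla\psi).
\end{aligned}
$$

Here

$$\mathsf T=v_1\otimes v+v\otimes v_2+\nabla\varphi_1\otimes\nabla\varphi+\nabla\varphi\otimes\nabla\varphi_2-2(\nu(\varphi_1)-\nu(\varphi_2))Dv_2.$$

We have $\|\mathsf T\|_{3/2}+\|\sigma_2v\|_{6/5}\le CgS^{1/2}$ and $|(\sigma,\varphi)|\le\|\mathcal N^{1/2}\sigma\|\|\nabla\varphi\|$. Since $W^{1,3/2}\subset H^{1/2}$,

$$
|(\sigma,v_1\cdot\nabla\psi)|\le C\|\mathcal N^{1/4}\sigma\|\,\|v_1\cdot\nabla\psi\|_{W^{1,3/2}}\le CS^{1/2}\|\nabla v_1\|\|\psi\|_{H^2}.
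$$

By (3.2), each right side is therefore at most $CgW^{1/4}S^{3/4}$. Since $v=Aw$, Lemma 3.1 gives

$$(2\nu(\varphi_1)Dv,Dw)\ge\nu_*\|v\|^2-CgW^{1/4}S^{3/4}.$$

Summing and using Young's inequality, we get $W'\le Cg^4W$. Thus $W\equiv0$. $\square$

## 4. Global regularity

**Proposition 4.1.** *There is a structural $\varepsilon_*>0$ such that every weak solution with*

$$
N\Big(\frac{\|A^{1/4}v_0\|^2}{\nu_*^2}+\frac1{2\nu_*^3}\int_0^\infty\mathcal D^2\Big)\le\varepsilon_*\tag{4.1}
$$

*satisfies $v\in L^4(0,\infty;V)$ and is strong on $(0,\infty)$. The norms in (1.3) are bounded in terms of $\tau$, an upper bound for $E_0$, and the fixed parameters. If $\nu$ is constant, $\varepsilon_*$ depends only on $\Omega$ and $\chi$.*

*Proof.* **Step 1: the frozen momentum equation.** Regard $a=\nu(\varphi)$ and $f$ as given, and consider

$$
\partial_tu+u\cdot\nabla u-\operatorname{div}(2aDu)+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=v_0.\tag{4.2}
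$$

Let $u_j$ be its Galerkin approximation in the span $H_j$ of the first $j$ Stokes eigenfunctions. Let $T$ be any time with $\int_0^T\|\nabla u_j\|^4\le\nu_*^3$. On $[0,T]$ consider the *linear* problem in $H_j$

$$
(w',\zeta)+(u_j\cdot\nabla w,\zeta)+(2aDw,D\zeta)=(g,\zeta)\quad(\zeta\in H_j),\qquad w(0)=w_0.
$$

Put $y=\|\nabla w\|^2$ and $G=\int_0^T\|g\|^2$. Testing with $w$ gives

$$\int_0^Ty\le\nu_*^{-1}\|w_0\|^2+C\nu_*^{-2}G.\tag{4.3}$$

Testing with $Aw$ and using Lemma 3.1 gives

$$
y'+\nu_*\|Aw\|^2\le C\nu_*^{-3}\big(\|\nabla u_j\|^4+L^4\|\nabla\varphi\|_6^4\big)y+C\nu_*^{-1}\|g\|^2.\tag{4.4}
$$

Let $\ell=(\omega+\omega^4)^{-1}$, with $\ell=\infty$ if $L=0$. By (2.8), the integral of the coefficient of $y$ over any subinterval of length at most $\ell$ is bounded by a structural constant. If $L=0$, this constant depends only on $\Omega$.

For $t\le\ell$, apply Gronwall's lemma from time $0$. For $t>\ell$, apply it from $s$ and average over $s\in(t-\ell,t)$. Using (4.3) and $N^2=1+(\nu_*\ell)^{-1}$, we obtain

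$$\sup_{[0,T]}y\le CN^2\big(\|\nabla w_0\|^2+\nu_*^{-1}G\big).\tag{4.5}$$

If $w_0=0$, multiplying (4.3) and (4.5) gives $\int_0^Ty^2\le CN^2\nu_*^{-3}G^2$.

If $g=0$, the same two estimates bound the linear map $w_0\mapsto w$ from $H$ to $L^2(V)$ and from $V$ to $L^\infty(V)$. Complex interpolation gives $\int_0^Ty^2\le CN^2\nu_*^{-1}\|A^{1/4}w_0\|^4$.

The function $u_j$ itself solves the linear problem with $g=f$. By superposition and (2.9),

$$
\nu_*^{-3}\int_0^T\|\nabla u_j\|^4\le CN^2\Big(\frac{\|A^{1/4}v_0\|^2}{\nu_*^2}+\frac{1+\chi^2}{\nu_*^3}\int_0^\infty\mathcal D^2\Big)^2\le\frac12
$$

if $\varepsilon_*$ is small. By continuity in $T$, this holds for every $T$.

Now use (4.3) and (4.4) with $w=u_j$, averaging over intervals of length $\min(\tau,\ell)$. This bounds $u_j$ in $L^\infty(V)\cap L^2_{\rm uloc}(H^2)$ on $[\tau,\infty)$. The equation and (2.8) then bound $\partial_tu_j$ in $L^2_{\rm uloc}(H)$ there. By the usual compactness argument, a subsequence converges to a solution $u\in L^\infty(H)\cap L^4(V)$ of (4.2) with the same bounds.

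**Step 2: $v=u$.** This is Serrin's weak–strong argument. Since $\partial_tu\in L^2_{\rm loc}(V')$, the function $u$ satisfies the energy equality and its equation can be tested with $v$. Since $\partial_tv\in L^{4/3}_{\rm loc}(V')$, the equation for $v$ can be tested with $u$. With Lemma 2.3, the difference $w=v-u$ satisfies, for a.e. $t$,

$$
\tfrac12\|w(t)\|^2+\nu_*\int_0^t\|\nabla w\|^2\le\int_0^t|(w\cdot\nabla u,w)|\le C\int_0^t\|\nabla u\|\|w\|^{1/2}\|\nabla w\|^{3/2}.
$$

Young's and Gronwall's inequalities give $w=0$.

**Step 3: regularity of $\sigma$.** Consider the linear Neumann problem

$$\partial_t\sigma+v\cdot\nabla\sigma-\Delta\sigma=-\chi\Delta\varphi.$$

Since $v\in L^4(V)$, its solutions in $L^\infty(L^2)\cap L^2(H^1)$ have time derivative in $L^2((H^1)')$ on bounded intervals. They are therefore unique. Its Galerkin approximations, tested with $-\Delta\sigma$, satisfy

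$$\tfrac d{dt}\|\nabla\sigma\|^2+\|\Delta\sigma\|^2\le C\|\nabla v\|^4\|\nabla\sigma\|^2+C\|\Delta\varphi\|^2.$$

By (2.7), every interval of length $\tau$ contains a time at which $\|\sigma\|_{H^1}\le C_\tau$. Starting from such times and using (2.2), we obtain the bounds for $\sigma$ in (1.3).

**Step 4: regularity of $\varphi$ and $\mu$.** For $0<h<1$, let $\partial^h$ be the forward difference quotient in time. Put

$$
\psi=\partial^h\varphi,\qquad\psi_0=\psi-\bar\psi,\qquad m_h(t)=\frac1h\int_t^{t+h}\!\!\int_\Omega\mu,\qquad Z_h=\tfrac12\|\nabla\mathcal N\psi_0\|^2-\bar\psi\,m_h.
$$

The equation for the mean gives $|\bar\psi|+|\bar\psi'|\le C$. Testing the differenced equation with $\mathcal N\psi_0$ gives

$$Z_h'+(\partial^h\mu,\psi)=(\partial^h(\varphi v),\nabla\mathcal N\psi_0)-\bar\psi'm_h.$$

By monotonicity of $F'$,

$$(\partial^h\mu,\psi)\ge\|\nabla\psi\|^2-C\|\psi\|^2-C\|\partial^h\sigma\|^2.$$

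On $[\tau,\infty)$ we also have $\|\partial^h(\varphi v)\|\le\|\partial^hv\|+C_\tau\|\psi\|_{H^1}$. Using $\|\psi_0\|^2\le\|\nabla\psi\|\|\nabla\mathcal N\psi_0\|$, we get

$$
Z_h'+\tfrac12\|\nabla\psi\|^2\le C_\tau\big(1+\|\nabla\mathcal N\psi_0\|^2+\|\partial^hv\|^2+\|\partial^h\sigma\|^2+|m_h|\big).
$$

Both $Z_h$ and the right side are bounded in $L^1_{\rm uloc}([\tau,\infty))$, uniformly in $h$. For $t\ge2\tau$, choose $s\in(t-\tau,t)$ and $s'\in(t+1,t+2)$ at which $|Z_h|\le C_\tau$. Integrating from $s$ to $t$ and from $s$ to $s'$ yields

$$Z_h(t)\le C_\tau,\qquad\int_t^{t+1}\|\nabla\psi\|^2\le C_\tau.$$

Let $h\to0$. Then $\partial_t\varphi\in L^2_{\rm uloc}(H^1)$ and, by (2.2), $\|\partial_t\varphi\|_{(H^1)'}^2\le C_\tau(1+\mathcal D)$ a.e.

On the other hand, the equation for $\varphi$ and Step 3 give $\mathcal D\le C_\tau(1+\|\partial_t\varphi\|_{(H^1)'})$. Hence $\mathcal D\le C_\tau$ on $[2\tau,\infty)$. Now (2.2) bounds $\varphi$ in $W^{2,6}$ and $\mu$ in $H^1$. Finally,

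$$\Delta\mu=\partial_t\varphi+v\cdot\nabla\varphi+\alpha(\bar\varphi-c_0)\in L^2_{\rm uloc}(H^1),$$

so $\mu\in L^2_{\rm uloc}(H^3)$. Since $\tau$ is arbitrary, the proof is complete. $\square$

**Proof of Theorem 1.** By (2.7), condition (1.4) implies (4.1) for every weak solution with the given data. Apply Propositions 4.1 and 3.2. $\square$

## 5. Stability

### 5.1 Equilibria and the length of orbits

Let $\mathcal S$ be the set of *equilibria*, meaning regular states in $\mathcal Z$ with $\mathcal D=0$. Every local minimizer belongs to $\mathcal S$ [HW1, Proposition 2.1 and Corollary 4.1].

**Lemma 5.1.** *The set $\mathcal S$ is bounded in $H^3\times H^3$, and its phase fields are uniformly separated from $\pm1$. If $z_j$ are regular and $\mathcal D(z_j)+e(z_j)\to0$, then a subsequence converges in $H^2\times H^1$ to a point of $\mathcal S$.*

*Proof.* At an equilibrium, $q$ and $\xi$ are bounded constants. Thus (2.4) with $p=\infty$ gives uniform separation, and (2.1) gives the $H^3$ bound.

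For the sequence, (2.2) allows us to assume that $\varphi_j\to\varphi$ uniformly and weakly in $W^{2,6}$, and that $\xi_j,q_j$ converge in $H^1$ to constants. Since $F'(\varphi_j)$ is bounded in $L^6$, Fatou's lemma gives $|\varphi|<1$ a.e., and $F'(\varphi_j)\to F'(\varphi)$ in $L^2$. By (2.1), $\varphi_j\to\varphi$ in $H^2$, and the limit is an equilibrium. $\square$

In particular, $\mathcal S$ is compact in $H^2\times H^1$. By (2.7), every weak solution converges in that space to an equilibrium along some sequence $t_j\to\infty$.

Let $\|\cdot\|_w$ be the norm of $(H^2)'\times(H^2)'$. For a weak solution put

$$P^2=\|\nabla v\|^2+\mathcal D^2+e,\qquad \mathsf E(t)=\inf\{\mathcal E(s):s\le t,\ s\text{ good}\}.$$

By (2.5), $\mathsf E$ is nonincreasing, $\mathsf E\ge\mathcal E$ with equality at good times, and $-\mathsf E'\ge cP^2$ a.e. Here we use that $e\equiv0$ when $\alpha=0$.

**Lemma 5.2.** *Assume (A). The set $\mathcal V=\mathcal F(\mathcal S)$ is finite. There is $\kappa\in(0,\frac12)$ such that every weak solution with $E_0\le R$ satisfies*

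$$\operatorname{dist}(\mathsf E,\mathcal V)^{1-\kappa}\le C_RP\quad\text{a.e.},\tag{5.1}$$

$$\|z(t)-z(s)\|_w\le C_R\big(\mathsf E(s)-\mathsf E(t)\big)^\kappa\qquad(0\le s\le t).\tag{5.2}$$

*Proof.* We use the Łojasiewicz–Simon inequality [HW1, Theorem 4.1]. It states that each $z_{\rm s}\in\mathcal S$ has a neighbourhood in $H^2_N\times L^2$ on which, for $\bar\sigma=m$ and some $\kappa_{\rm s}\in(0,\frac12)$,

$$
|\mathcal F(z)-\mathcal F(z_{\rm s})|^{1-\kappa_{\rm s}}\le C\big(\|\mu-\bar\mu\|+\|q-\bar q\|+e^{1-\kappa_{\rm s}}\big).
$$

Cover $\mathcal S$ by finitely many such neighbourhoods. Each contains equilibria of only one energy, so $\mathcal V$ is finite. Let $\kappa$ be the smallest exponent.

By Lemma 5.1, $\mathcal D+e$ has a positive lower bound on regular states outside these neighbourhoods. Therefore

$$\operatorname{dist}(\mathcal F(z),\mathcal V)^{1-\kappa}\le C(\mathcal D+e^{1/2})$$

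for all regular $z$ in a given bounded subset of $Y$. Since $(\|v\|^2+e)^{1-\kappa}\le C_RP$, this proves (5.1).

The function $\Phi(x)=\int_0^x\operatorname{dist}(y,\mathcal V)^{\kappa-1}dy$ is increasing and $\kappa$-Hölder. Almost everywhere on $\{\mathsf E\notin\mathcal V\}$, (5.1) gives $-(\Phi\circ\mathsf E)'\ge cP$. Almost everywhere on $\{\mathsf E\in\mathcal V\}$, we have $\mathsf E'=0$ and hence $P=0$. Since $\Phi\circ\mathsf E$ is monotone,

$$\int_s^tP\le C\big(\mathsf E(s)-\mathsf E(t)\big)^\kappa.$$

Finally, (1.1) gives

$$\|\partial_tz\|_w\le C(\|v\|+\|v\|_3\|\sigma\|+\mathcal D+e)\le C_RP,$$

which proves (5.2). $\square$

### 5.2 Proof of Theorem 2

Let $d_w(z)$ be the distance from $z$ to $\mathcal M$ in $\|\cdot\|_w$.

**Step 1: minimality in a weak neighbourhood.** On $\mathcal X$, the energy is $\frac12\|\nabla\varphi\|^2+\frac12\|\sigma\|^2$ plus a weakly sequentially continuous functional. Its sublevel sets are bounded in $Y$. Since weak convergence and convergence of norms imply strong convergence,

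$$
d_w(z_j)\to0\ \text{ and }\ \limsup\mathcal F(z_j)\le\mathcal F_*\quad\Longrightarrow\quad\operatorname{dist}_Y(z_j,\mathcal M)\to0.\tag{5.3}
$$

Hence there is $r_0>0$ such that

$$\mathcal F\ge\mathcal F_*\quad\text{on }\mathcal Z\cap\{d_w\le2r_0\}.\tag{5.4}$$

In case (I), we may assume that the inequality is strict off $\mathcal M$.

**Step 2: confinement.** Fix $r\in(0,r_0]$. As $\eta\to0$, we have $\mathcal E(0)\to\mathcal F_*$ and $\sup_t\|\tilde z(t)-z(t)\|_Y\to0$, uniformly over the solutions considered. Suppose that $d_w(z(T))=r$ for some $T$. For small $\eta$, we then have $r/2\le d_w(\tilde z(T))\le2r$. By (2.5), (2.6) and (5.4),

$$\mathcal F_*\le\mathcal F(\tilde z(T))\le\mathsf E(T)\le\mathcal E(0).$$

In case (I), weak compactness and lower semicontinuity show that the infimum of $\mathcal F$ over $\mathcal Z\cap\{r/2\le d_w\le2r\}$ exceeds $\mathcal F_*$. This is a contradiction for small $\eta$.

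In case (A), (5.2) gives $r\le C\eta+C(\mathcal E(0)-\mathcal F_*)^\kappa$, again a contradiction.

By continuity, $d_w(z(t))<r$ for all $t$. Therefore $\mathcal F(\tilde z(t))\ge\mathcal F_*$ for all $t$, and

$$
\tfrac12\|v(t)\|^2+e(t)\le\mathsf E(t)-\mathcal F_*,\qquad\int_0^\infty\big(\nu_*\|\nabla v\|^2+\tfrac12\mathcal D^2\big)\le\mathcal E(0)-\mathcal F_*.\tag{5.5}
$$

Since $r$ is arbitrary and $\mathcal F(z(t))\le\mathcal E(0)$, (5.3) and (5.5) prove (a).

**Step 3: regularity.** For small $\eta$, the numbers $E_0$ and $N$ are uniformly bounded. By (5.5), condition (4.1) holds for every weak solution if $\eta$ and $\eta_*$ are small. Propositions 4.1 and 3.2 prove (c).

Without the assumption on $A^{1/4}v_0$, (5.5) provides a good time $s\in(0,\tau/4)$ with

$$\|\nabla v(s)\|^2\le C\tau^{-1}(\mathcal E(0)-\mathcal F_*).$$

For small $\eta$, Proposition 4.1 applies from time $s$. It gives (1.3) on $[\tau/2,\infty)$, with bounds independent of $\eta$.

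Interpolating the $W^{2,6}$ bound with (a), we see that $\varphi(t)$ is uniformly close to the phase field of a point of $\mathcal M$. Lemma 5.1 then gives separation with a fixed $\delta$. Consequently (2.1) bounds $\varphi(t)$ in $H^3$. A second interpolation with (a) proves (b).

**Step 4: convergence.** Assume (A) and put $h=\mathsf E-\mathcal F_*\ge0$. Since $\mathcal V$ is finite, $h=\operatorname{dist}(\mathsf E,\mathcal V)$ for small $\eta$. By (5.1), $h'\le-ch^{2-2\kappa}$ a.e. As $h$ is nonincreasing,

$$h(t)\le C(1+t)^{-1/(1-2\kappa)}.$$

With (5.5), this gives the estimate for $v$.

By (5.2), there is $z_\infty$ with $\|z(t)-z_\infty\|_w\le Ch(t)^\kappa$. By Lemma 5.1 and (5.4), $z_\infty$ is an equilibrium of energy $\mathcal F_*$ and a local minimizer. The first variation of $\mathcal F$ on $\mathcal Z$ vanishes at $z_\infty$. Convexity of $F$ and Ehrling's lemma therefore give

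$$
\begin{aligned}
h\ge\mathcal F(\tilde z)-\mathcal F_*&\ge\tfrac12\|\nabla(\tilde\varphi-\varphi_\infty)\|^2+\tfrac12\|\tilde q-q_\infty\|^2-C\|\tilde\varphi-\varphi_\infty\|^2\\
&\ge c\|\tilde z-z_\infty\|_Y^2-C\|\tilde z-z_\infty\|_w^2.
\end{aligned}
$$

Since $\|\tilde z-z\|_Y\le Ce\le Ch$, we obtain $\|z-z_\infty\|_Y\le Ch^\kappa$. This proves (d).

**Step 5: the converse.** Suppose that $z_*\in\mathcal S$ is not a local minimizer. Choose $z_j\to z_*$ in $\mathcal Z$ with $\mathcal F(z_j)<\mathcal F(z_*)$. A weak solution starting from $(0,z_j)$ accumulates at an equilibrium of energy less than $\mathcal F(z_*)$. Since $\mathcal V$ is finite, that energy is at most $\mathcal F(z_*)-\gamma$, with $\gamma>0$ independent of $j$. By continuity of $\mathcal F$, each of these solutions leaves a fixed neighbourhood of $z_*$. $\square$

## 6. Proof of Theorem 3

We first make the energy vanish on an open subset of a five-dimensional space. We then add narrow sloping troughs that accumulate at the boundary of the set of minimizers. A solution starting in a trough cannot cross its walls and cannot come to rest nearby.

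Since $\chi=0$, we have $\mathcal F(\varphi,\sigma)=\mathcal G(\varphi)+\frac12\|\sigma\|^2$. All phase fields below have mean zero.

**Step 1: the quadratic part.** The first distinct positive Neumann eigenvalues of the unit ball are approximately $2.08^2$, $3.34^2$ and $4.49^2$. They belong to spherical harmonics of degrees $1$, $2$ and $0$. Let $\lambda$ be the second, so $\sqrt\lambda$ is the first positive critical point of the spherical Bessel function $j_2$. Its eigenspace $X$ consists of the functions

$$u(x)=g(|x|)\,\hat x\cdot Q\hat x,\qquad\hat x=x/|x|,\qquad g(r)=j_2(\sqrt\lambda\,r)/j_2(\sqrt\lambda),$$

with $Q$ symmetric and traceless. The function $g$ increases strictly from $0$ to $1$, with $g'(1)=0$ and $g''(1)=6-\lambda<0$.

Write the eigenvalues of $Q$ as

$$M\ \ge\ -M/2+d\ \ge\ -M/2-d.$$

Then $M$ and $d$ are continuous functions on $X$, and $u$ has range $[-M/2-d,M]$. Let $u_*$ correspond to $Q=\operatorname{diag}(\frac12,0,-\frac12)$, so that $M=\frac12$ and $d=\frac14$.

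Set $\beta=\lambda^2$ and $\Psi(s)=-\lambda s^2+W(s)+h(s)$, with $W$ and $h$ chosen below. Decompose $\varphi=u+w$, with $u\in X$ and $w\perp X$. The quadratic part $\mathcal Q$ of the energy has coefficients $(\lambda_i-\lambda)^2/(2\lambda_i)$ in the Neumann eigenbasis. Hence, for some $c_1>0$,

$$\mathcal G(\varphi)=\mathcal Q(w)+\int_\Omega(W+h)(\varphi),\qquad\mathcal Q(w)\ge c_1\|w\|_{H^1}^2.\tag{6.1}$$

**Step 2: an integral formula.** For small $\delta>0$, let

$$U=\{u\in X:M\le\tfrac12+2\delta,\ d\le\tfrac58\}.$$

Take $u\in U$ with $M\ge\frac12$, and rotate so that $Q$ is diagonal. Then $u=M-|\zeta|^2$, where

$$
\zeta=\Big(\sqrt{M(1-g)},\ \sqrt{g\,(3M/2-d)}\;\hat x_2,\ \sqrt{g\,(3M/2+d)}\;\hat x_3\Big).
$$

Since $3M/2-d\ge\frac18$ and $g''(1)<0$, these are smooth half-space coordinates near each of the two maximum points $(\pm1,0,0)$. The volume density at $\zeta=0$ is a constant multiple of $[M(9M^2/4-d^2)]^{-1/2}$.

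Let $\phi$ be smooth and supported in $[\frac12,\infty)$. For small $\delta$, the support of $\phi'(u)$ lies in these two charts. Use polar coordinates $\rho=|\zeta|$, and let $j(\rho,M,d)$ be the angular integral of the volume density. Integration by parts gives

$$
\int_\Omega\phi'(u)=\int_0^{\sqrt{2\delta}}\phi'(M-\rho^2)\,\rho^2j\,d\rho=\int_0^{\sqrt{2\delta}}\phi(M-\rho^2)\,B(\rho,M,d)\,d\rho,\tag{6.2}
$$

where $B=\frac12\partial_\rho(\rho j)$. This function is smooth and independent of $\phi$, and

$$B(0,M,d)=c\,[M(9M^2/4-d^2)]^{-1/2},\qquad c>0.$$

Fix $\delta$ so small that, throughout this range of variables,

$$0<b_1\le B\le b_2,\qquad\text{and}\qquad\partial_dB>0\ \text{ for }d\in[\tfrac18,\tfrac38].\tag{6.3}$$

**Step 3: the potential.** Choose a smooth convex $W\ge0$ on $(-1,1)$ that vanishes exactly on $[-\frac34,\frac12+\delta]$ and has $W''=(1-s^2)^{-1}$ near $\pm1$. On the zero set of $\mathcal Q(w)+\int W(\varphi)$ we have $w=0$, $M\le\frac12+\delta$ and $d\le\frac9{16}$. This set lies in the interior of $U$. By compactness,

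$$\mathcal Q(w)+\int_\Omega W(\varphi)\ge c_2>0\qquad\text{whenever }u\notin U.\tag{6.4}$$

Let $b(y)=\exp(-1/(y(1-y)))$ on $(0,1)$, and $b=0$ elsewhere. For $R>1$ put

$$\phi_0(y)=b(y)+b(y-R),\qquad\Theta(y)=\int_0^\infty\phi_0(y-\rho^2)\,d\rho.$$

Then $\Theta>0$ on $(0,\infty)$ and $\Theta(R+1)\ge\Theta(1)$. Moreover $\Theta(1)$ is independent of $R$, while $\Theta(R)\to0$ as $R\to\infty$. Fix $R$ so that

$$4b_2\Theta(R)<b_1\Theta(1).\tag{6.5}$$

Choose disjoint intervals $[s_k,s_k+(R+1)\ell_k]\subset(\frac12,\frac12+\delta)$, for $k\ge1$, decreasing to $\frac12$. Define

$$
h_k(s)=\frac d{ds}\phi_0\Big(\frac{s-s_k}{\ell_k}\Big),\qquad G_k(u)=\int_\Omega h_k(u),\qquad y_k(u)=\frac{M-s_k}{\ell_k}.
$$

By (6.2) and (6.3),

$$b_1\sqrt{\ell_k}\,\Theta(y_k)\le G_k\le b_2\sqrt{\ell_k}\,\Theta(y_k)\qquad\text{on }U.\tag{6.6}$$

There are also constants $C_k$ with

$$\|h_k'(u)\|^2\le C_kG_k(u)\qquad\text{on }U.\tag{6.7}$$

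For $y_k\le\frac14$, this follows from $(b'')^2\le Cb'$ on $(-\infty,\frac14]$. For $y_k\ge\frac14$, it follows from (6.6) and compactness.

Let

$$T_k=\{u\in U:1\le y_k\le R+1,\ \tfrac18\le d\le\tfrac38\}.$$

By (6.2) and (6.3), on $T_k$ we have $\partial_dG_j\ge0$ for all $j$, and $\partial_dG_k\ge\gamma_k$ for some $\gamma_k>0$. Let $u_k\in T_k$ have diagonal $Q$ with decreasing entries, $y_k=R$ and $d=\frac14$. Then $u_k\to u_*$ in $C^\infty(\overline\Omega)$.

Put $\varepsilon_0=\min(1,c_1,c_2/|\Omega|)$. Choose $\varepsilon_k>0$ recursively, decreasing so fast that

$$\varepsilon_k\|h_k\|_{C^{k+2}}\le2^{-k}\varepsilon_0,\qquad\varepsilon_kC_k\le c_1,\qquad\varepsilon_k\|h_k\|_{C^2}^2\le\gamma_k/k,\tag{6.8}$$

$$\sum_{j>k}\varepsilon_j\|h_j\|_{C^2}\le\varepsilon_k\|h_k\|_{C^2},\qquad\sum_{j>k}\varepsilon_jG_j(u_k)\le\varepsilon_kG_k(u_k).\tag{6.9}$$

Set $h=\sum_{k\ge1}\varepsilon_kh_k$ and $G=\sum_{k\ge1}\varepsilon_kG_k$. Then $h\in C^\infty$ and $\|h\|_{C^3}\le\varepsilon_0$. The standing assumptions hold with $F=s^2+W+h$, $\theta=1$ and $\theta_0=2\lambda+2$.

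**Step 4: $u_*$ is a global minimizer.** If $u\notin U$, then (6.4) gives $\mathcal G(\varphi)\ge0$. Suppose $u\in U$. The supports of the $h_k$ are disjoint, so (6.7) and (6.8) give $\|h'(u)\|^2\le c_1G(u)$. By (6.1) and Taylor's formula,

$$\mathcal G(\varphi)\ge G(u)-\|h'(u)\|\|w\|+\tfrac{c_1}2\|w\|^2\ge\tfrac12G(u)\ge0.\tag{6.10}$$

Since $\mathcal G(u_*)=0$, the state $(u_*,0)$ is a global minimizer.

**Step 5: the solution must move away.** Choose $\epsilon>0$ so that $\|\varphi-u_*\|\le\epsilon$ implies $u\in U$ and $d\in[\frac18,\frac38]$. Since $\mathcal S$ is compact in $H^2\times H^1$, we may also assume that every equilibrium in this ball takes its values in $[-\frac34,\frac12+\delta]$.

Suppose that a weak solution starting from $(0,u_k,0)$ stays in this ball. By (1.2), (6.9), (6.6) and (6.5),

$$
\mathcal G(\varphi(t))\le G(u_k)\le2\varepsilon_kb_2\sqrt{\ell_k}\,\Theta(R)<\tfrac12\varepsilon_kb_1\sqrt{\ell_k}\,\Theta(1).
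$$

By (6.10) and (6.6), the continuous function $y_k(u(t))$ never equals $1$ or $R+1$. It starts at $R$, so $u(t)\in T_k$ for all $t$. The solution therefore accumulates at an equilibrium $\varphi=u+w$ with $u\in T_k$ and $W'(\varphi)=0$.

Test the stationary equation with $w$. Using (6.1) and $\|h''\|_\infty\le c_1$, we obtain $c_1\|w\|\le\|h'(u)\|$.

Next test it with $\dot u=\partial_du\in X$, the derivative taken with $M$ and the eigenvectors of $Q$ fixed. This gives $(h'(u+w),\dot u)=0$. Note that $\|\dot u\|_\infty\le1$, and that for $j<k$ the function $h_j$ vanishes near the range of $u$. Taylor's formula, (6.9) and (6.8) now give

$$
\varepsilon_k\gamma_k\le\partial_dG(u)=(h'(u),\dot u)\le C\big(\|h''(u)\|_\infty\|w\|+\|w\|^2\big)\le C\varepsilon_k^2\|h_k\|_{C^2}^2\le\frac Ck\,\varepsilon_k\gamma_k,
$$

with $C$ independent of $k$. This is impossible for $k>C$. Discarding finitely many $u_k$ proves the theorem. $\square$
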